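# Area Law and Logarithmic Law for Quantum States Stripped of Their Signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover and Fisher found that a random positive wavefunction has Renyi entanglement entropies $S_n$ of order one for $n>1$. They also gave numerical evidence that the modulus $|\psi|$ of a highly excited eigenstate $\psi$ loses its volume law. We prove two stronger statements. First, for any finite-range Hamiltonian, in any local basis and at any nonzero temperature, the modulus of a random thermal state obeys an area law for $n>1$, up to a logarithm in the case of narrow energy shells. A matching high-temperature lower bound shows that the constant law fails for these states in dimension $d\ge2$. Second, we treat exact eigenstates of local Hamiltonians, with no random-state assumption. For almost every plane-wave eigenstate of lattice free fermions, and every region of $V_A$ sites up to half the system, $\psi$ obeys a volume law while $S_n(|\psi|)=\frac{3n-2}{4(n-1)}\ln V_A+O(1)$ for all $n\ge2$. In particular, $S_2(|\psi|)=\ln V_A+O(1)$.

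## I. Introduction

In a local basis $|C\rangle$, a many body wavefunction consists of moduli and of signs or phases. Eigenstates at finite energy density usually have volume law entanglement, and one may ask which ingredient produces it. A direct test is to discard the signs and study

$$\big|\,|\psi|\,\big\rangle=\sum_C|\psi(C)|\,|C\rangle ,\qquad S_n(|\psi|)=\frac{1}{1-n}\ln{\rm tr}\,\rho_A^n , \tag{1}$$

where $\rho_A$ is the reduced density matrix of the modulus in a region $A$.

Grover and Fisher [1] found that for Haar-random $\psi$, $S_n(|\psi|)$ is of order one when $n>1$. Diagonalization of chains of up to 12 sites supported this "constant law" for chaotic eigenstates, and indicated that it persists away from infinite temperature. For random plane-wave Slater determinants, their Monte Carlo data gave $S_2\approx\frac34\ln\ell_A$, with $\ell_A\le 20$ the length of $A$. They explained the logarithm in part through the average density matrix of a model with random $\pm1$ determinants, using Ref. [2].

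The role of signs has also been studied in critical fermionic states [3], Rokhsar-Kivelson wavefunctions [4], general non-negative states [5] and random tensor networks [6]. The distribution of a single amplitude is known exactly for Haar-random Slater determinants [7], and the limiting spectrum is known for random submatrices of the Fourier matrix [8]. These results do not determine $S_n(|\psi|)$, which depends on correlations between amplitudes. To our knowledge, neither the finite temperature law nor the logarithmic law has been proved.

In this paper we ask two questions. What does the constant law become at finite temperature? And can the loss of the volume law be proved for true eigenstates of a local Hamiltonian? Section II answers the first question for the standard random models of thermal pure states. Section III answers the second for free fermions, with the exact coefficient of the logarithm. Detailed estimates are in the Appendices.

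Throughout, the lattice has $V$ sites, $A$ has $V_A$ sites, and $B$ is the complement of $A$. We write $C=(a,b)$ and $p(C)=|\psi(C)|^2$. The letter $c$ denotes positive constants.

## II. Average Entanglement Entropy for Thermal Positive Ensembles

Let $H$ be a spin-1/2 Hamiltonian on a $d$-dimensional hypercubic lattice, with terms of bounded norm and range. Fix any product basis. Write $H=H_A+H_B+H_\partial$, where $H_\partial$ contains the terms crossing the cut, so that $\|H_\partial\|=O(|\partial A|)$. Let $\rho_\beta=e^{-\beta H}/Z$.

Consider an ensemble of normalized states with mean density matrix $\bar\rho$, and put $\bar p(C)=\langle C|\bar\rho|C\rangle$. We call the ensemble *$\Gamma$-thermal* if

$$\bar\rho\le e^{\Gamma}\rho_\beta ,\qquad \langle p(C)^k\rangle\le k!\,[2\bar p(C)]^k\quad(k=1,2,\dots). \tag{2}$$

There are two basic examples.

(a) *Random phase ensemble.* Here $|\psi\rangle=Z^{-1/2}\sum_E e^{-\beta E/2+i\theta_E}|E\rangle$, with independent uniform phases. Then $\bar\rho=\rho_\beta$ and $\Gamma=0$.

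(b) *Energy shell ensemble.* Here $\psi$ is uniform on the unit sphere of an energy shell of width at most 1. The sphere may be complex, or real if $H$ is real. This is the usual model of a chaotic eigenstate [9]. If the shell has Gibbs weight $w$, then $\Gamma=|\beta|+\ln(1/w)$. Suppose the spectrum is cut into shells of width $V^{-\kappa}$, with $\kappa\ge0$ fixed. There are $O(V^{\kappa+1})$ shells, so those with $w\ge V^{-\kappa-2}$ carry all but $O(1/V)$ of the weight. These have $\Gamma=O(\ln V)$.

In both examples the moments of $|\psi(C)|^2$ are at most those for a Gaussian amplitude of the same variance, which gives the second condition in Eq. (2). For (a) this follows by expanding the power. For (b) it follows from Jensen's inequality applied to the length of a Gaussian vector.

For the lower bound, let $\varepsilon(C)=\langle C|H|C\rangle$. Say that $x\in A$ and $y\in B$ are *coupled with strength* $J>0$ if

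$$|\varepsilon_{++}+\varepsilon_{--}-\varepsilon_{+-}-\varepsilon_{-+}|\ge4J$$

for every configuration of the other spins. The subscripts give the spins at $x$ and $y$.

**Theorem 1.** *Consider any $\Gamma$-thermal ensemble.*

*(i) For every $\beta$ and every $n>1$,*

$$\langle S_n(|\psi|)\rangle\le\frac{n}{n-1}\Big(2|\beta|\,\|H_\partial\|+\Gamma+\ln 8\Big). \tag{3}$$

*(ii) Suppose that $m$ pairs are coupled with strength $J$, and that distinct pairs are farther apart than the range of $H$. If $|\beta|\le cJ$, then with probability at least $1-2e^{-V}$, for all $n>0$,*

$$S_n(|\psi|)\ge\tfrac15\beta^2J^2m-\Gamma-\ln(8V). \tag{4}$$

*The constant $c$ depends only on $d$ and on the norm and range of the terms of $H$.*

The proof is in Appendix A. For $\beta=\Gamma=0$, Eq. (3) is the constant law of Ref. [1]. For an interval in a chain and ensemble (a), it gives a constant law at every nonzero temperature.

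In higher dimensions the constant law fails. Take the mixed-field Ising model of Ref. [1] in $d\ge2$, in the $\sigma^z$ basis, and let $A$ be half the system. Then $J=1$, and we may take $m\ge c|\partial A|\gg\ln V$. At small nonzero $\beta$, the two bounds show that $\langle S_n(|\psi|)\rangle$ is of exact order $|\partial A|$ for each $n>1$, in both ensembles.

## III. Exact Eigenstates of Physical Hamiltonians

We now drop the random-state model. Consider any translation invariant hopping Hamiltonian of spinless fermions on a periodic hypercubic lattice of fixed dimension. Its $2^V$ plane-wave eigenstates are labelled by $\tau_k=+1$ for filled momenta and $\tau_k=-1$ for empty ones. Each is specified by the matrix

$$X_{xy}=2\langle c_y^\dagger c_x\rangle-\delta_{xy}=\frac1V\sum_k\tau_ke^{ik\cdot(x-y)},\qquad X=X^\dagger,\quad X^2=1 .$$

In one dimension, their moduli are also those of the Jordan-Wigner eigenstates of the XX spin chain, since the string and the boundary twist change only phases.

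Let $\circ$ be the entrywise product, $\|\cdot\|$ the operator norm, and $\mathbf 1$ the vector of ones. We call an eigenstate *generic* if

$$\begin{gathered}|X_{xy}|\le\frac{\ln V}{\sqrt V},\qquad \sum_y|X_{xy}|^4\le\frac{10}V,\\ \Big\|X\circ\bar X-\frac{\mathbf{1}\mathbf 1^T}V\Big\|\le V^{-1/3},\qquad \|X\circ X\|\le V^{-1/3}.\end{gathered} \tag{5}$$

**Theorem 2.** *Let $V$ be large. All but a fraction $e^{-c\ln^2V}$ of the plane-wave eigenstates are generic. For each generic eigenstate and every set $A$ with $1\le V_A\le V/2$, the fermionic state has $S_n(\psi)\ge V_A/9$ for all $n>0$, whereas*

$$S_n(|\psi|)=\Big(\frac12+\frac{n}{4(n-1)}\Big)\ln V_A+O(1),\qquad 2\le n\le\infty . \tag{6}$$

*The error is bounded by an absolute constant. For $1<n<2$, Eq. (6) holds as an upper bound with error $O(1/(n-1))$, and $S_n(|\psi|)\ge\ln V_A-O(1)$.*

The exceptional fraction is smaller than any power of $V$, so the theorem also covers almost all eigenstates with exactly $V/2$ particles. The volume law for typical $\psi$ is known [10] and is included for comparison.

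Equation (6) establishes a logarithmic law in every dimension and for regions of any shape. The coefficient of $S_2$ is 1. Thus the value $3/4$ fitted at small sizes in Ref. [1] is not the asymptotic coefficient of $S_2$ for these eigenstates, although it is that of $S_\infty$.

To derive Eq. (6), put $\ell=V_A$ and write

$$\rho_A=\sum_bp(b)\,|\phi_b\rangle\langle\phi_b| ,\qquad \phi_b(a)=\sqrt{p(a|b)} .$$

Each $\phi_b$ has a definite particle number $k(b)$. Let $D_k$ be the Dicke state on $A$, that is, the normalized equal superposition of all $k$-particle configurations. The main technical result is the following.

**Lemma.** *For a generic eigenstate, let $\ell\le V/2$ exceed an absolute constant, and sample $b,b'$ independently from $p$. Each of the bounds*

$$\langle D_{k(b)}|\phi_b\rangle\ge c\,\ell^{-1/8},\qquad \langle\phi_b|\phi_{b'}\rangle\le c^{-1}\ell^{-1/4} \tag{7}$$

*holds with probability at least $1-\ell^{-2}$, where $c$ is absolute.*

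The Lemma is proved in Appendix C. Appendix B proves the first two assertions of Theorem 2. It also shows that the distribution $\pi_k$ of $k(b)$ has variance at most $\ell/4$ and satisfies $\pi_k=O(\ell^{-1/2})$. Equation (6) is trivial for bounded $\ell$, so we take $\ell$ large.

(a) *Upper bound on $S_n$, for $n>1$.* Let $\tilde\pi_k$ be the probability that $k(b)=k$ and the first bound in Eq. (7) holds. By Chebyshev's inequality, a set of at most $3\sqrt\ell$ values of $k$ carries $\tilde\pi$-weight at least $1/2$. The $D_k$ are orthonormal, so convexity gives

$${\rm tr}\,\rho_A^n\ge\sum_k\langle D_k|\rho_A|D_k\rangle^n\ge(c^2\ell^{-1/4})^n\sum_k\tilde\pi_k^n\ge(c^2\ell^{-1/4}/2)^n(3\sqrt\ell)^{1-n}.$$

(b) *Lower bound on $S_n$, for $n\ge2$.* Let $\rho_k$ be the block of $\rho_A$ with $k$ particles. The second bound in Eq. (7) gives

$${\rm tr}\,\rho_k^2=\sum_{k(b)=k(b')=k}p(b)p(b')\langle\phi_b|\phi_{b'}\rangle^2\le c^{-2}\ell^{-1/2}\pi_k^2+\epsilon_k,\qquad\sum_k\epsilon_k\le\ell^{-2}.$$

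Since ${\rm tr}\,\rho_k^n\le({\rm tr}\,\rho_k^2)^{n/2}$ and $\sum_k\pi_k^n\le(\max_k\pi_k)^{n-1}$,

$${\rm tr}\,\rho_A^n\le e^{O(n)}\big(\ell^{-n/4-(n-1)/2}+\ell^{-n}\big).$$

The first term dominates. Together, (a) and (b) prove Eq. (6), with $n=\infty$ obtained as a limit. The lower bound for $1<n<2$ follows from $S_n\ge S_2$.

The two terms in Eq. (6) have different origins. The term $\frac12\ln V_A$ comes from particle number fluctuations. The other comes from amplitude fluctuations, which reduce the relative weight of the leading eigenvalue in each typical sector to order $V_A^{-1/4}$. In the random positive ensemble of Ref. [1], this weight is of order one.

## IV. Concluding Remarks

In both settings studied here, the volume law for $n>1$ disappears with the signs. What remains is not always a constant. Thermal correlations across the cut leave an area law, and the broadly distributed amplitudes of free fermions leave a logarithm.

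The two theorems have different scopes. Theorem 1 allows arbitrary finite-range interactions and temperatures, but it concerns ensembles. Applying it to individual eigenstates of a non-integrable Hamiltonian still requires a chaos hypothesis, which we do not prove. Theorem 2 is unconditional, but it concerns free fermions at infinite temperature. Its extension to finite temperature, and the exact coefficient for $1<n<2$, remain open. We have not determined $S_n(|\psi|)$ for $n\le1$.

## Appendix A: Details for thermal ensembles

The Schmidt coefficients of $|\psi|$ are the singular values of the matrix $M(a,b)=\sqrt{p(a,b)}$. Hence $S_\infty=-\ln\|M\|^2$, and $S_\infty\le S_n\le\frac n{n-1}S_\infty$ for $n>1$. The quantity $S_\infty$ is the order-1/2 dependence measure of Lapidoth and Pfister [11].

### 1. Upper bound

Let $\sigma_A,\sigma_B$ be the Gibbs states of $H_A,H_B$, and let $q(a,b)$ be the diagonal of $\sigma=\sigma_A\otimes\sigma_B$. Since $\sqrt q$ is a normalized product state, Jensen's inequality gives

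$$S_\infty\le-2\ln\sum_C\sqrt{p(C)q(C)}\le D(p\|q),$$

where $D$ is the relative entropy. Averaging, and using Jensen's inequality and Eq. (2),

$$\langle D(p\|q)\rangle=\langle D(p\|\bar p)\rangle+D(\bar p\|q),\qquad\langle D(p\|\bar p)\rangle\le\ln\sum_C\frac{\langle p(C)^2\rangle}{\bar p(C)}\le\ln8 .$$

We bound the other term as in the thermal area law of Ref. [12]. By data processing,

$$D(\bar p\|q)\le D(\bar\rho\|\sigma)=D(\bar\rho\|\rho_\beta)-\beta\,{\rm tr}\,\bar\rho H_\partial+\ln\frac{Z_AZ_B}{Z}.$$

The first term is at most $\Gamma$, by operator monotonicity of the logarithm. Each of the other two is at most $|\beta|\|H_\partial\|$. This proves Eq. (3).

### 2. Lower bound

Let $p_\beta$ be the diagonal of $\rho_\beta$, and let $M_\beta(a,b)=\sqrt{p_\beta(a,b)}$. Equation (2) implies $\langle e^{p(C)/4\bar p(C)}\rangle\le2$. By a union bound, with probability at least $1-2e^{-V}$ we have $p(C)\le8Ve^\Gamma p_\beta(C)$ for every $C$. The norm of a non-negative matrix is monotone in its entries, so

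$$\|M\|^2\le8Ve^\Gamma\|M_\beta\|^2. \tag{A1}$$

We use the high-temperature cluster expansion [13]. For $|\beta|$ below a constant,

$$\ln\langle C|e^{-\beta H}|C\rangle=-\beta\varepsilon(C)+\sum_W\varphi_W(C).$$

Here $W$ runs over connected clusters of at least two terms of $H$, counted with multiplicity, and $\varphi_W$ depends only on the spins in $W$. The clusters touching any given site contribute $O(\beta^2)$ in total absolute value, uniformly in $C$.

Let $u$ denote the spins outside the $m$ pairs. Conditioned on all other spins, one pair therefore has the distribution

$$\tfrac14\big[1-\beta\tilde\varepsilon_{\pm\pm}+O(\beta^2)\big],$$

where $\tilde\varepsilon$ is $\varepsilon$ minus its average over that pair. Because the pairs are well separated, $\tilde\varepsilon$ does not depend on the other pairs. Averaging over later pairs, the same formula holds when we condition only on $u$ and the earlier pairs.

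The entrywise square root of this distribution is a $2\times2$ matrix. Its squared singular values sum to one, and its determinant has modulus at least $|\beta|J/2-O(\beta^2)$. For $|\beta|\le cJ$, its squared norm is thus at most $\theta^2=1-\beta^2J^2/5$.

Let $M_i$ be the square-root matrix of the marginal of $p_\beta$ on $u$ and the first $i$ pairs. It is obtained by replacing each entry $M_{i-1}(a,b)$ by a $2\times2$ block of norm at most $\theta M_{i-1}(a,b)$. For unit vectors $f,g$ with two-component blocks $f_a,g_b$,

$$|f^\dagger M_ig|\le\theta\sum_{a,b}M_{i-1}(a,b)\|f_a\|\|g_b\|\le\theta\|M_{i-1}\| .$$

Since $\|M_0\|\le1$, we obtain $\|M_\beta\|^2\le\theta^{2m}$. With Eq. (A1) and $S_n\ge S_\infty$, this proves Eq. (4).

## Appendix B: Generic plane-wave eigenstates

### 1. Almost all eigenstates are generic

Take the $\tau_k$ to be independent uniform signs, and write $X_{xy}=g(x-y)$. Hoeffding's inequality gives the first condition in Eq. (5), except with probability $e^{-c\ln^2V}$.

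The eigenvalues of $X\circ\bar X$ are $V^{-1}\sum_k\tau_k\tau_{k-q}$. The one with $q=0$ equals 1 and has eigenvector $\mathbf 1$, and the others have mean zero. The eigenvalues of $X\circ X$ are $V^{-1}\sum_k\tau_k\tau_{q-k}$, with means at most $2^d/V$. Flipping one sign changes any of these by at most $4/V$. The bounded differences inequality then gives both norm conditions, except with probability $e^{-cV^{1/3}}$.

Finally, $\mathbb E|g(x)|^4\le3/V^2$, so $\|g\|_4$ has median at most $(6/V)^{1/4}$. It is a convex function of $\tau$ with Lipschitz constant at most $V^{-1/2}$, because $\|g\|_4\le\|g\|_2=\|\tau\|_2/\sqrt V$. Talagrand's inequality [14] states that a convex 1-Lipschitz function of independent signs exceeds its median by $t$ with probability at most $4e^{-t^2/16}$. Hence $\|g\|_4^4\le10/V$, except with probability $e^{-c\sqrt V}$.

### 2. Number fluctuations and the volume law

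Let $\lambda_i$ be the eigenvalues of $(1+X)/2$ restricted to $A$. The particle number in $A$ is distributed as a sum of independent Bernoulli variables with means $\lambda_i$ [15]. By $X^2=1$ and Eq. (5), its variance is

$$v=\sum_i\lambda_i(1-\lambda_i)=\frac14\sum_{x\in A,\,y\in B}|X_{xy}|^2=\frac{\ell(V-\ell)}{4V}+O(\ell V^{-1/3}).$$

Thus $\ell/9\le v\le\ell/4$, where the upper bound uses $\sum_y|X_{xy}|^2=1$. The characteristic function has modulus at most $e^{-2v\sin^2(\theta/2)}$, so $\pi_k=O(\ell^{-1/2})$. Also,

$$S_n(\psi)\ge S_\infty(\psi)=-\sum_i\ln\max(\lambda_i,1-\lambda_i)\ge v\ge\ell/9 .$$

## Appendix C: Calculation of the overlaps

We measure the sites one at a time and follow the conditional correlation matrix. Eliminating sites in random order and controlling the result by matrix martingales is an idea also used in Ref. [16], for graph Laplacians.

### 1. The measurement process

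Write $s=\pm1$ for an occupied or empty site, and $\delta_j=X_{jj}$. Measuring site $j$ gives $s$ with probability $(1+s\delta_j)/2$. By Wick's theorem, the other sites are left in a Slater determinant with

$$X^+_{xy}=X_{xy}-\xi X_{xj}X_{jy},\qquad\xi=\frac1{s+\delta_j}=\frac{s-\delta_j}{1-\delta_j^2}. \tag{C1}$$

One checks directly that $(X^+)^2=1$ and ${\rm tr}X^+={\rm tr}X-s$.

Start two replicas $X^{(1)},X^{(2)}$ at $X$. Label time by the number $r$ of surviving sites, which decreases from $V$. At each step, $j$ is chosen uniformly from a set $I$.

*Stage B* ($r>\ell$). The set $I$ consists of the surviving sites of $B$. The replicas receive independent outcomes, each by its own Born rule. Their records are therefore independent samples $b,b'$.

*Stage A* ($r\le\ell$). The set $I$ consists of all surviving sites. There are two versions, labelled $q=1,2$.

- In version 1, we follow only replica 1 and put $\delta_j^*={\rm tr}X^{(1)}/r$. This is the mean of $s$ in the Dicke state with the same particle number.
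- In version 2, we follow both replicas and put $\delta_j^*=X^{(2)}_{jj}$. We run it only if their traces agree, since otherwise $\langle\phi_b|\phi_{b'}\rangle=0$.

In either version, with $\delta_j=X_{jj}^{(1)}$, a single common outcome $s$ is drawn with probability $\sqrt{(1+s\delta_j)(1+s\delta_j^*)}/(2f_r)$. The normalization is

$$f_r=\cos\tfrac12(\arcsin\delta_j-\arcsin\delta_j^*). \tag{C2}$$

Let $\Omega_r$ be the overlap of the modulus of replica 1 with the Dicke state (version 1) or with the modulus of replica 2 (version 2). Then $\Omega_\ell$ is the corresponding overlap in Eq. (7). Splitting $\Omega_r$ according to $s$ gives $\Omega_r=f_r\,\mathbb E[\Omega_{r-1}|\text{past},j]$. Hence, for any stopping time $r_*$ in Stage A,

$$\Omega_\ell=\mathbb E\Big[\Omega_{r_*}\prod_{r_*<r\le\ell}f_r\Big]. \tag{C3}$$

We always have $\Omega_r\le1$. In version 1 we also have $\Omega_r\ge2^{-r/2}$.

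### 2. Stopping conditions and concentration

For each replica, define

$$P=X\circ\bar X,\qquad E=P-\mathbf 1\mathbf 1^T/r,\qquad Q_x=\sum_yP_{xy}^2 .$$

The matrix $P$ is symmetric and doubly stochastic, so $E\mathbf 1=0$. Let $\eta$ be the vector of the $\delta_x$ on the surviving sites of $A$, minus their mean, extended by zero to $B$. Define also

$$F=X^{(1)}\circ\overline{X^{(2)}}-t_r\mathbf 1\mathbf 1^T,\qquad t_r=\frac1{V-\ell+\min(r,\ell)} .$$

Below, unprimed and primed quantities refer to a pair of replicas, which may be the same replica. We put $\chi=1$ if they are the same and $\chi=0$ otherwise.

Set $\mu=r^{-0.49}$ and $K=10^6$. We stop at $r=r_0$, or at the first violation of

$$|X_{xy}|\le\mu,\quad \|E\|,\|X\circ X'\|,\|F\|\le r^{-1/4},\quad Q_x\le K/r,\quad\|\eta\|^2\le10K . \tag{C4}$$

These conditions hold initially, by Eq. (5) and because $\eta=0$. The absolute constant $r_0$ is chosen last, and we assume $\ell\ge r_0$. No implied constant below depends on $r_0$, $\ell$ or $V$.

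Before stopping, $\xi=s+O(\mu)$ and $|\xi|\le2$. Let $\zeta_j=\mathbb E[\xi|\text{past},j]$, which vanishes in Stage B. In Stage A, the mean of $s$ lies between $\delta_j$ and $\delta_j^*$. The difference $\delta_j-\delta_j^*$ equals $\eta^{(1)}_j$ in version 1 and $\eta_j^{(1)}-\eta_j^{(2)}$ in version 2. Therefore

$$\zeta_j=O(\mu),\qquad\sum_{j\in I}\zeta_j^2=O(1). \tag{C5}$$

Group the steps into blocks $R/2<r\le R$, where $R=2^i\ell$ and $i\in\mathbb Z$. Within a block, $\sum1/|I|=O(\ln R)$ and $\sum|I|^{-1/2}\le2\sqrt R$.

We use the matrix Freedman inequality [17]. Consider Hermitian martingale differences of dimension at most $R$ and norm at most $u$. Suppose the norms of their conditional variances sum to at most $w^2$. Then all partial sums have norm less than $t$, except with probability $2R\exp[-t^2/(2w^2+2ut/3)]$. This gives two rules within a block, each failing with conditional probability at most $R^{-6}$.

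**Rule 1.** If scalar or matrix increments have norm at most $u$, their partial sums differ from those of their conditional means by $O(u\sqrt R\ln R)$.

**Rule 2.** If the increments are $\xi h_j$, where $h$ is determined by the past and $\sum_{j\in I}|h_j|^2\le w^2$, their partial sums are $O(w\ln^{3/2}R)$.

For Rule 2, note that each increment is at most $2w$ and has conditional second moment at most $4w^2/|I|$. Its conditional mean is $O(w/|I|)$, by Eq. (C5) and Cauchy-Schwarz.

We apply the rules $O(R^2)$ times per block, and call the block *good* if all applications succeed. Given the past, a block is bad with probability at most $R^{-3}$. Increments are set to zero after stopping, or after the site to which they refer is measured. It is convenient to evaluate Eq. (C1) on all surviving sites, including $j$, and to delete $j$ afterwards.

### 3. The process does not stop early in good blocks

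Assume that the blocks so far are good and that Eq. (C4) held at all earlier times. We verify it at time $r\ge r_0$. Sums over earlier blocks have $R>r$ and converge geometrically.

**(a) Entries.** Apply Rule 2 with $h_j=X_{xj}X_{jy}$, for which $\sum_j|h_j|^2\le K/r$. With Eq. (5), this gives $|X_{xy}|=O(r^{-1/2}\ln^{3/2}r)<\mu$.

**(b) Operator norms.** Let $T=Y\circ Y'$, where $Y=X$ and $Y'$ is $X'$ or $\bar X'$. The increment of $T_{xy}$ is

$$-\xi Y_{xj}Y'_{xy}Y_{jy}-\xi'Y'_{xj}Y_{xy}Y'_{jy}+\xi\xi'T_{xj}T_{jy}.$$

The first matrix is $-\xi DY'D^\dagger$ with $D={\rm diag}(Y_{xj})$, so its norm is at most $2\mu^2$. The same holds for the second. The third has norm at most $4r\mu^4$.

Let $\Pi_I$ project onto $I$. The conditional mean of the increment is

$$\omega\,T\Pi_IT/|I|+O(r^{-1.45}),$$

where $\omega=0$ for distinct replicas in Stage B, and $\omega=1$ otherwise. Restriction to fewer sites does not increase a norm. Rule 1 therefore gives, on the surviving sites,

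$$T_r=T_V+\sum_{u>r}\omega\,\frac{T_u\Pi_IT_u}{|I|}+O(r^{-0.45}), \tag{C6}$$

where subscripts denote time. We also have $\sum_{u>r}u^{-1/2}/|I|=O(r^{-1/2}\ln r)$. There are three cases.

- For $T=X\circ X'$, Eqs. (5), (C4) and (C6) directly give $\|T\|=O(r^{-1/3})$.
- For $T=P$, evaluate Eq. (C6) on a unit vector $z$ supported on the surviving sites, with entries summing to zero. Then $P_uz=E_uz$ at every earlier time. Since $E\mathbf 1=0$, we obtain $\|E\|=O(r^{-1/3})$.
- For $T=X^{(1)}\circ\overline{X^{(2)}}$, the sum in Eq. (C6) vanishes in Stage B, so there $\|F\|=O(r^{-1/3})$.

In the last case, Stage A gives

$$\frac{T^2}r=t_r^2\mathbf 1\mathbf 1^T+\frac{t_r}r(\mathbf 1\mathbf 1^TF+F\mathbf 1\mathbf 1^T)+\frac{F^2}r .$$

Now $t_{r-1}-t_r=t_r^2+O(r^{-3})$ and $t_r\le1/\ell$. Hence

$$\|F_r\|\le O(r^{-1/3})+\frac2\ell\sum_{r<u\le\ell}\|F_u\| ,$$

and Gronwall's inequality gives $\|F_r\|=O(r^{-1/3})$. Thus all the norm conditions in Eq. (C4) hold.

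**(c) The sums $Q_x$.** The increment of $P_{xy}$ is

$$\Delta_{xy}=-2\xi\,{\rm Re}(X_{xj}X_{jy}X_{yx})+\xi^2P_{xj}P_{jy}. \tag{C7}$$

Deleting $j$ can only decrease $Q_x$. With $z_y=X_{yx}P_{xy}$, we therefore have

$$Q_x^+-Q_x\le\sum_y(2P_{xy}\Delta_{xy}+\Delta_{xy}^2)\le-4\xi\,{\rm Re}\,[X_{xj}(Xz)_j]+40P_{xj}(P^2)_{jx}+O(r\mu^8).$$

Since $X$ is unitary, Rule 2 applies to the first term with $w=O(R^{1/2}\mu^4)=O(R^{-1.46})$. The second term is $O(\mu^2/r)$, so Rule 1 lets us replace it by its mean. These errors, and the last term, total $o(1/R)$ per block.

Using $P^2=\mathbf 1\mathbf 1^T/r+E^2$, Cauchy-Schwarz and $\|Ee_x\|^2\le Q_x$, with $e_x$ a coordinate vector,

$$\frac1{|I|}\sum_{j\in I}P_{xj}(P^2)_{jx}\le\frac{\sqrt K}{r^{3/2}|I|^{1/2}}+\frac{K}{r^{5/4}|I|}.$$

A block thus adds at most $(250\sqrt K+o(1))/R$ to $Q_x$. Summing over blocks gives $Q_x\le(10+500\sqrt K+o(1))/r<K/r$.

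**(d) The vector $\eta$.** In Stage B, $\eta^+=\eta-\xi\Pi Pe_j$, where $\Pi$ projects onto zero-sum vectors supported in $A$. The increment of $\|\eta\|^2$ is

$$-2\xi(E\eta)_j+\xi^2\|\Pi Pe_j\|^2 .$$

Rule 2 bounds the first term by $O(R^{-1/5})$ per block. The second is at most $4\sum_{x\in A}P_{xj}^2\le4K/r$, and its mean is at most $(4K/r)\min(1,\ell/|I|)$. Since $r=\ell+|I|$, these means sum to at most $8K$. By Rule 1, $\|\eta\|^2\le9K$ throughout Stage B.

In Stage A, put $W=\eta\cdot\eta'$ and $U={\rm tr}\,EE'$, so that $|U|\le K$. The new $\eta$ is obtained from $\eta-\xi Ee_j$ by deleting entry $j$ and recentering. For zero-sum vectors $z,z'$, this operation lowers $z\cdot z'$ by $\frac r{r-1}z_jz_j'$. Since $|E_{jj}|\le\mu^2$,

$$W^+-W=-\eta_j\eta_j'-\xi(E\eta')_j-\xi'(E'\eta)_j+\xi\xi'(EE')_{jj}+O(\mu^3).$$

Here $\xi\xi'=1+O(\mu)$. Apply Rule 2 to the two middle terms and Rule 1 to the others. This gives

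$$W_{r-1}=(1-1/r)W_r+U_r/r+\epsilon_r ,$$

where $\epsilon_r$ denotes a sequence whose partial sums in a good block are $O(R^{-1/5})$. Divide by $r-1$, sum, and use summation by parts for the errors:

$$W_r=\frac r\ell W_\ell+\sum_{r<u\le\ell}\frac{r\,U_u}{u(u-1)}+O(r^{-1/5}). \tag{C8}$$

The weights on the right sum to one. For $\chi=1$ this gives $\|\eta\|^2\le9K+O(r^{-1/5})<10K$, which completes the verification of Eq. (C4).

### 4. Limiting values of $U$ and $W$

We stay in Stage A, within good blocks. We have $1+U=\sum_{x,y}P_{xy}P'_{xy}$. The update multiplies $X_{xj}$ by $1-\xi\delta_j=1+O(\mu)$, so deleting row and column $j$ removes $2(PP')_{jj}+O(\mu^3)$ from this sum.

Put $T_+=X\circ X'$ and $T_-=X\circ\bar X'$. Insert Eq. (C7) and use $4\,{\rm Re}\,z\,{\rm Re}\,z'=2\,{\rm Re}(zz'+z\bar z')$. The result is

$$\begin{aligned}U^+-U={}&\big[-2PP'+PP'P+P'PP'+2T_+^3+2T_-^3\big]_{jj}\\&-2\xi\,[X(X\circ P')X]_{jj}-2\xi'[X'(X'\circ P)X']_{jj}+O(r^2\mu^7).\end{aligned}$$

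The Hilbert-Schmidt norms of $X\circ P'$ and $X'\circ P$ are at most $r\mu^3=r^{-0.47}$. By Rule 2, the second line is therefore of type $\epsilon_r$.

The matrices $P,P',T_\pm$ have bounded operator norm, and their columns have squared norm at most $K/r$. The first line is thus $O(1/r)$, and Rule 1 replaces it by its trace divided by $r$. By Eq. (C4),

$${\rm tr}\,P^2P'=1+{\rm tr}\,E^2E'=1+O(r^{-1/4}),\qquad{\rm tr}\,T_+^3=O(r^{-1/4}),$$

and likewise for ${\rm tr}\,P'^2P$. If $\chi=1$, then $T_-=P$ and ${\rm tr}\,T_-^3=1+O(r^{-1/4})$. If $\chi=0$, then $|{\rm tr}\,T_-^3|\le K\|T_-\|\le K(r/\ell+r^{-1/4})$. Consequently

$$U_{r-1}-\chi=(1-2/r)(U_r-\chi)+O(\ell^{-1}+r^{-5/4})+\epsilon_r .$$

The product of the factors $1-2/r$ between times $u$ and $r$ is $O(r^2/u^2)$, and it is monotone in $u$. Solving the recursion gives $U_r=\chi+O(r/\ell+r^{-1/5})$. Substituting in Eq. (C8),

$$W_r=\chi+O\big(\sqrt{r/\ell}+r^{-1/5}\big). \tag{C9}$$

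### 5. Proof of the Lemma

By Eq. (C2), $\ln f_r=-\frac18(\delta_j-\delta_j^*)^2+O(\mu^4)$. The conditional mean of $(\delta_j-\delta_j^*)^2$ is $\|\eta^{(1)}\|^2/r$ in version 1 and $\|\eta^{(1)}-\eta^{(2)}\|^2/r$ in version 2. By Eq. (C9), in version $q$ it equals

$$\frac1r\Big[q+O\big(\sqrt{r/\ell}+r^{-1/5}\big)\Big].$$

The error terms have bounded sum, and so do the fluctuations, by Rule 1. As long as the blocks are good,

$$\prod_{r<u\le\ell}f_u=(r/\ell)^{q/8}\,e^{O(1)} . \tag{C10}$$

All blocks of Stage B are good with probability at least $1-\ell^{-2}$. Fix such a history of Stage B, and apply Eq. (C3) at the time when the process stops.

In version 1, all blocks down to $r_0$ are good with probability at least $1/2$, once $r_0$ is large. On this event $\Omega_{r_0}\ge2^{-r_0/2}$. Equation (C10) then gives $\Omega_\ell\ge c\,\ell^{-1/8}$.

In version 2, the first bad block is $R$ with probability at most $R^{-3}$. Since $f_u\le1$, the product in Eq. (C3) is then $O((R/\ell)^{1/4})$. If no block is bad, it is $O((r_0/\ell)^{1/4})$. Hence

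$$\Omega_\ell=O(\ell^{-1/4})\Big(r_0^{1/4}+\sum_{R\ge r_0}R^{1/4-3}\Big)=O(\ell^{-1/4}).$$

These are the two bounds in Eq. (7). ∎
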